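# A short proof of the geometric intersection theorem for laminar currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujardin proved that the wedge product of two strongly approximable laminar currents in $\mathbb C^2$ with continuous potentials is obtained by intersecting their disks. We give a simpler, self-contained proof. In each cube of a fixed dyadic grid we keep only the disks that extend to the cube three times as large. The theorem then follows by adding up Chern–Levine–Nirenberg inequalities, with an error linear in the modulus of continuity of the potentials.

## 1. Introduction

The intersection of two curves in a complex surface can be computed by counting points or by applying $dd^c$ to a potential. Bedford, Lyubich and Smillie [BLS] used Pesin theory to show that the two methods still agree for the invariant currents of a polynomial automorphism of $\mathbb C^2$. Dujardin [Du2] then found a sufficient condition that involves no dynamics.

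A current is *uniformly laminar* if it is locally an average of disjoint graphs, and *laminar* if it can be exhausted by such currents. A wedge product is *geometric* if it is the average of the intersections of the disks. A current is *strongly approximable* if it is a limit of normalized curves which, up to a mass $O(r^2)$, consist of graphs over squares of size $r$.

**Theorem** (Dujardin [Du2]). *If $T_1$ and $T_2$ are strongly approximable currents in $\Omega\subset\mathbb C^2$ with continuous potentials, then $T_1\wedge T_2$ is geometric in $\Omega$.*

The proof in [Du2] builds a uniformly laminar current $T_Q\le T$ in each cube $Q$ of a grid. Since $T-T_Q$ is closed only in $Q$, integration by parts gives control only on a shrunken cube $\lambda Q$. The remaining layer needs a second argument. An averaging lemma moves the grid so that the layer carries little of $T_1\wedge T_2$, the parameters $\lambda$ and $r$ are chosen in turn, and the construction is restarted in every cube to obtain an increasing sequence. The method was later extended to less regular potentials and to woven currents [Du3, dT, DDG]; see the survey [Du4] and, for a recent development, [JX]. We know of no earlier proof that avoids the boundary layer.

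We require instead that $T_Q$ be closed in the concentric cube $Q^*$ of triple size. This costs only a constant factor, because the tripled squares form nine ordinary subdivisions and the hypothesis applies to each of them. For a continuous plurisubharmonic function $u$, the Chern–Levine–Nirenberg inequality now controls all of $Q$:
$$\sum_Q\big(dd^cu\wedge(T-T_Q)\big)(Q)\ \lesssim\ \max_Q\operatorname{osc}(u,Q^*)\cdot r^{-2}\sum_Q\|T-T_Q\|(Q^*)\ \lesssim\ \max_Q\operatorname{osc}(u,Q^*).$$
The layer, the parameter $\lambda$, the averaging lemma and the induction all disappear, and one dyadic grid per current serves at every scale.

The other ideas come from [BLS, Du1, Du2]: selecting graphs of small area along two projections, passing to the limit with Hurwitz's theorem, and treating uniformly laminar currents with Fubini's theorem. We prove these steps in full, and use nothing from those papers except definitions.

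Section 2 contains the definitions, Section 3 two facts on uniformly laminar currents, and Section 4 the proof of the theorem.

## 2. Definitions and an example

The definitions are those of [Du2, §2]. Currents are positive and of bidegree $(1,1)$, $\|T\|$ is the trace measure of $T$, and $dd^c=\frac i\pi\partial\bar\partial$. Boundaries are taken in the open set $\Omega\subset\mathbb C^2$.

**Definition 2.1.** *i. A closed current $T$ is* uniformly laminar *if each point of its support has neighbourhoods $U\subset V\simeq\mathbb D^2$ such that*
$$T|_U=\int[\Gamma_a\cap U]\,d\mu(a),$$
*where $\mu$ is a finite measure on $\mathbb D$ and the $\Gamma_a$ are disjoint graphs of holomorphic functions $f_a:\mathbb D\to\mathbb D$ with $f_a(0)=a$.*

*ii. A* representation *of $T$ is a sequence of currents $T^i$ increasing to $T$, where $T^i$ is uniformly laminar in an open set $\Omega^i\subset\Omega$, zero elsewhere, and $\|T\|(\partial\Omega^i)=0$. A current is* laminar *if it has a representation.*

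Let $S=dd^cu$ with $u$ continuous and plurisubharmonic, and let $R$ be closed. Then $S\wedge R:=dd^c(uR)$ is a positive measure. This product is additive in each factor, and symmetric when both factors have continuous potentials [De, Ch. III, §3].

Any closed current $S'\le S$ also has continuous potentials. Indeed, locally $u=u'+u''$, where $u'$ and $u''$ are potentials of $S'$ and $S-S'$, and two upper semicontinuous functions with continuous sum are continuous. In particular the product is monotone in each factor.

For uniformly laminar currents written locally as $S_1=\int[\Gamma_a]\,d\mu_1(a)$ and $S_2=\int[D_b]\,d\mu_2(b)$, put
$$S_1\dot\wedge S_2=\iint[\Gamma_a\cap D_b]\,d\mu_1(a)\,d\mu_2(b).$$
Here $[\Gamma_a\cap D_b]$ has a unit mass at each isolated intersection point, regardless of multiplicity.

**Definition 2.2.** *The product $T_1\wedge T_2$ is* geometric *if there are representations $(T_k^i,\Omega_k^i)$, $k=1,2$, with every $\partial\Omega^i_k$ negligible for $\|T_1\|+\|T_2\|$, such that the measures $T_1^i\dot\wedge T_2^i$, defined on $\Omega_1^i\cap\Omega_2^i$, increase to $T_1\wedge T_2$.*

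**Example 2.3** ([Du2, Example 2.2]). The choice of representations matters. Let $m$ be a measure with continuous potential, carried by a compact set $X\subset\mathbb D$ of zero area. The product of $\int[z=a]\,dm(a)$ and $\int[w=a]\,dm(a)$ is $m\otimes m$. Deleting $X\times X$ from the leaves changes neither current, but removes every intersection point.

In linear coordinates $(z,w)$, a *cube of size $r$* is a product $Q=A\times B$ of two open squares of side $r$, parallel to the axes. We write $A^*$ for the concentric square of side $3r$, and $Q^*=A^*\times B^*$. We need the following scaled form of the inequality of [CLN].

**Lemma 2.4.** *If $R$ is a closed current in $Q^*$ and $u$ is continuous and plurisubharmonic there, then*
$$(dd^cu\wedge R)(Q)\le c\,r^{-2}\operatorname{osc}(u,Q^*)\,\|R\|(Q^*),$$
*where $c$ depends only on the coordinates.*

**Proof.** Rescaling a fixed test function gives $\chi\in C_0^\infty(Q^*)$ with $\chi\ge0$, $\chi=1$ on $Q$ and $|dd^c\chi|=O(r^{-2})$. For any $x\in Q$, the left side is at most
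$$\int\chi\,dd^cu\wedge R=\int(u-u(x))\,dd^c\chi\wedge R.\qquad\square$$

## 3. Uniformly laminar currents

The first statement is a case of [Du2, Theorem 3.1]; see also [BLS, Lemma 8.3]. The splitting of tangencies in its proof is [BLS, Lemma 6.4].

**Theorem 3.1.** *If $S_1$ and $S_2$ are uniformly laminar and $S_1$ has continuous potentials, then $S_1\wedge S_2=S_1\dot\wedge S_2$.*

**Proof.** We work in an open set $U$ where both currents have the local form above. In the chart of $S_1$, put $h_a=w-f_a(z)$. The function $v=\int\log|h_a|\,d\mu_1(a)$ is a potential of $S_1$ in $U$, so it is continuous there.

Since $\log|h_a|\le\log 2$, it follows that $\log|h_a|$ is locally integrable for $\mu_1\otimes\|S_2\|$. For a test function $\varphi$ in $U$, Fubini's theorem gives
$$\int\varphi\,S_1\wedge S_2=\int v\,dd^c\varphi\wedge S_2=\iint\Big(\int_{D_b}\log|h_a|\,dd^c\varphi\Big)d\mu_1(a)\,d\mu_2(b).$$
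For almost every $(a,b)$, the function $\log|h_a|$ is locally integrable on $D_b\cap U$. The zeros of $h_a$ there are then isolated, and the inner integral is the sum of $\varphi$ over these zeros, with multiplicity.

It remains to discard the multiplicities. As $v$ is finite, no graph meeting $U$ is an atom of $\mu_1$. So it suffices to show that, for fixed $b$, only countably many $h_a$ have an isolated multiple zero on $D_b\cap U$.

Let $p$ be such a zero, and choose a coordinate $t$ on $D_b$ near $p$ in which $h_a=t^k$. If $a'\ne a$ and $f_{a'}$ is close to $f_a$, then $h_a-h_{a'}$ is small and has no zero. Hence it equals $\gamma^k$, with $\gamma\neq0$ and $|\gamma'|<1$ on a fixed neighbourhood of $p$. There, the function
$$h_{a'}=\prod_{\zeta^k=1}\big(t-\zeta\gamma(t)\big)$$
has only simple zeros. The pairs $(f_a,p)$ thus form a discrete subset of the separable metric space $\mathcal O(\mathbb D)\times D_b$, and such a subset is countable. $\square$

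The second statement is the compactness argument that produces uniformly laminar currents (compare [Du2, Proposition 4.4]).

**Proposition 3.2.** *Let $X_n$ be smooth curves, closed in an open set $W$, with $d_n^{-1}[X_n]\to R$. Assume the following.*

(N) *Whenever $n_k\to\infty$ and $y_k\in X_{n_k}$ converges in $W$, there are, along a subsequence, holomorphic maps $\phi_k:\mathbb D\to X_{n_k}$ with $\phi_k(0)=y_k$ which converge to a map $\phi$ with $\phi'(0)\ne0$.*

*Then $R$ is uniformly laminar in $W$.*

**Proof.** Let $x\in\operatorname{Supp}R$, and take $x_n\in X_n$ tending to $x$. After extraction, (N) gives disks $\phi_n\to\phi$ through the points $x_n$. Choose affine coordinates centred at $x$ in which $\phi'(0)$ is horizontal.

There is a bidisk $V=\{|z|,|w|<\rho\}\Subset W$ such that $|dw|\le\frac14|dz|$ along $X_n\cap V$ for all large $n$. Otherwise (N) would give disks $\psi_k$ in $X_{n_k}$ whose limit is transverse to $\phi$ at $x$. Transverse intersections persist, so $\psi_k$ would cross $\phi_{n_k}$ transversally for large $k$. This is impossible inside a smooth curve.

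Put $U=V\cap\{|w|<\rho/4\}$. Starting from a point of $X_n\cap U$, every segment of the disk $\{|z|<\rho\}$ lifts to $X_n$, because $X_n$ is closed and the slope bound keeps the lift in $\{|w|\le3\rho/4\}$. So this point lies on a graph $\Gamma_f\subset X_n$, where $f$ belongs to the compact space $\mathcal K$ of holomorphic functions on $\{|z|<\rho\}$ bounded by $3\rho/4$.

Distinct graphs in $X_n$ are disjoint and each has area at least $\pi\rho^2$, so there are $O(d_n)$ of them. The measures $\mu_n=d_n^{-1}\sum\delta_f$ therefore converge on $\mathcal K$, after extraction, to a finite measure $\mu$, and
$$R|_U=\int[\Gamma_f\cap U]\,d\mu(f).$$
Every element of $\operatorname{Supp}\mu$ is a limit of elements of $\operatorname{Supp}\mu_n$. By Hurwitz's theorem, distinct elements of $\operatorname{Supp}\mu$ have disjoint graphs, and we may index them by $f(0)$. $\square$

## 4. Strongly approximable currents

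Let $C$ be an analytic curve of locally finite area, possibly with boundary, and let $\pi:\mathbb C^2\to\mathbb C$ be a linear projection. A *good component* over an open square $A$ is a connected component of $C\cap\pi^{-1}(A)$ which is a holomorphic graph over $A$. Its restriction to a smaller square is again a good component. We write $\omega$ for the area form of $\mathbb C$.

**Definition 4.1.** *A closed current $T$ in $\Omega$ is* strongly approximable *if $T=\lim d_n^{-1}[C_n]$, for curves $C_n$ and numbers $d_n>0$, and there are two independent linear projections $\pi_1,\pi_2$ with the following property. For each compact $K\subset\Omega$ there is a constant $C_K$ such that, for $j=1,2$ and every subdivision of $\mathbb C$ into squares of size $r$,*
$$\limsup_{n\to\infty}\ \frac1{d_n}\int_{K\cap(C_n\setminus G_n)}\pi_j^*\omega\ \le\ C_K\,r^2,\tag{1}$$
*where $G_n$ is the union of the good components of $C_n$ for $\pi_j$ over these squares.*

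Definition 4.1 of [Du2] asks for this bound for every $n$ and on all of $\Omega$, so it implies ours. The curves may have boundary inside $\Omega$, and good components may leave $\Omega$.

**Theorem 4.2.** *Let $T_1$ and $T_2$ be strongly approximable in $\Omega$, with continuous potentials. Then they are laminar, and $T_1\wedge T_2$ is geometric.*

Taking the same representation twice, we recover [Du2, Corollary 4.3].

**Corollary 4.3.** *A strongly approximable current with continuous potentials satisfies $T\wedge T=0$.*

Let $T$ be strongly approximable. We use the coordinates $(z,w)=(\pi_1,\pi_2)$, with an arbitrary origin, and measure areas and masses with $\pi_1^*\omega+\pi_2^*\omega$. This affects only constants.

The dyadic cubes of size $r_i=2^{-i}$, $i\ge0$, form *generation $i$*, and the complement of their union is the set of *walls* of that generation. Call a dyadic cube *inner* if $Q^*\Subset\Omega$. Since $Q'\subset Q$ implies $Q'^*\subset Q^*$, subcubes of inner cubes are inner. The maximal inner cubes are disjoint, and every compact subset of $\Omega$ is covered by the closures of finitely many of them.

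**Proposition 4.4.** *Let $P$ be a maximal inner cube. To each dyadic cube $Q\subset P$ one can attach a current $T_Q\le T$, closed and uniformly laminar in $Q^*$, so that:*

*i. $T_Q\le T_{Q'}$ in $Q'^*$ whenever $Q'\subset Q$;*

*ii. summing over the cubes $Q\subset P$ of generation $i$,*
$$\sum_Q\|T-T_Q\|(Q^*)\le C_P\,r_i^2,$$
*with $C_P$ independent of $i$.*

**Proof.** Write $P=E\times F$, and let $\eta$ be half the area of the square $F^*$. Call a good component *tame* if its area in $P^*$ is at most $\eta$. For $Q=A\times B\subset P$, let $X_n(Q)$ be the part in $Q^*$ of the union of the tame components of $C_n$ over $A^*$ (for $\pi_1$) and over $B^*$ (for $\pi_2$).

*Construction.* If the graph of $f:A^*\to\mathbb C$ is tame, then $f$ omits at least half of $F^*$ in area. So it omits two values $a,b\in F^*$ with $|a-b|\ge\sqrt\eta/2$, and $(f-a)/(b-a)$ omits $0$ and $1$. By Montel's theorem, any sequence of tame graphs over $A^*$ meeting a fixed compact subset of $Q^*$ has a subsequence converging to a graph over $A^*$. The same holds over $B^*$.

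In particular, the tame graphs meeting this compact set have area in $Q^*$ bounded below, so each $C_n$ has only finitely many of them. Two good components that meet coincide near the common point, since a small connected piece of one must lie in the other. Thus $X_n(Q)$ is a smooth curve, closed in $Q^*$, and the convergence of graphs just obtained gives (N).

After a diagonal extraction, $d_n^{-1}[X_n(Q)]$ converges in $Q^*$ to a closed current $T_Q\le T$, for every $Q\subset P$. It is uniformly laminar by Proposition 3.2. Tame components restrict to tame components over smaller squares, so $X_n(Q)\cap Q'^*\subset X_n(Q')$. This proves i.

*Mass estimate.* Put $r=r_i$. Sort the cubes of generation $i$ into $3^4$ classes, according to their position modulo $3$ in each real direction. It suffices to treat one class. In it the cubes $Q^*$ are disjoint, and the squares $A^*$ belong to a single subdivision of size $3r$.

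A point of $Y_n(Q):=(C_n\cap Q^*)\setminus X_n(Q)$ lies either on no good component for this subdivision, or on one that is not tame. Points of the first kind are controlled by (1), with $K=\overline{P^*}$. The good components that are not tame are disjoint and have area greater than $\eta$ in $P^*$. So there are $O(d_n)$ of them, uniformly in $r$, and each has $\pi_1^*\omega$-mass $9r^2$. Hence
$$\limsup_{n\to\infty}\frac1{d_n}\sum_Q\int_{Y_n(Q)}\pi_1^*\omega=O(r^2).$$
The same bound holds for $\pi_2^*\omega$, and so for the area. Since $d_n^{-1}[Y_n(Q)]\to T-T_Q$ in $Q^*$, and the mass of an open set is lower semicontinuous, ii follows. $\square$

**Proof of Theorem 4.2.** Put $\nu=T_1\wedge T_2$. Let $T$ be either of the two currents and $S$ the other. Choose the origin of the grid of $T$ so that the walls of all generations are negligible for $\nu+\|T_1\|+\|T_2\|$. This is possible because only countably many parallel real hyperplanes can have positive measure.

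Let $\Omega^i$ be $\Omega$ minus the walls of generation $i$. Define $T^i$ to be $T_Q$ on each inner cube $Q$ of that generation, and zero elsewhere. By Proposition 4.4, the $T^i$ increase to $T$ and form a representation.

Let $P$ be a maximal inner cube and $u$ a potential of $S$ near $\overline{P^*}$. For large $i$, apply Lemma 2.4 to $T-T_Q$ for each cube $Q\subset P$ of generation $i$, and add. By Proposition 4.4.ii,
$$\big(S\wedge(T-T^i)\big)(\overline P\cap\Omega^i)=\sum_Q\big(dd^cu\wedge(T-T_Q)\big)(Q)\le c\,C_P\max_Q\operatorname{osc}(u,Q^*).\tag{2}$$
The right side tends to $0$, since $u$ is uniformly continuous on $\overline{P^*}$.

We now have representations $(T_k^i,\Omega_k^i)$ of both currents. The open sets $W^i=\Omega_1^i\cap\Omega_2^i$ decrease and have full $\nu$-measure. By Theorem 3.1, the measure $\nu^i=T_1^i\dot\wedge T_2^i$ equals $T_1^i\wedge T_2^i$ on $W^i$. Monotonicity of the product then gives $\nu^i\le\nu^{i+1}\le\nu$. Moreover, on $W^i$,
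$$\nu-\nu^i=(T_1-T_1^i)\wedge T_2+T_1^i\wedge(T_2-T_2^i)\le T_2\wedge(T_1-T_1^i)+T_1\wedge(T_2-T_2^i).$$
By (2), both terms on the right have mass tending to $0$ on every compact subset of $\Omega$. So $\nu^i$ increases to $\nu$. $\square$

**Remark 4.5.** The proof of (2) uses nothing about the potentials of $T$. With Theorem 3.1, it therefore also covers the product of a uniformly laminar current with continuous potentials and an arbitrary strongly approximable current, as in [Du2, Remark 4.6].

**Remark 4.6.** Suppose $\Omega$ is a ball in which the potentials of $T_1$ and $T_2$ have moduli of continuity $\varepsilon_1$ and $\varepsilon_2$. Then (2) gives
$$(\nu-\nu^i)(K)=O\big(\varepsilon_1(r_i)+\varepsilon_2(r_i)\big)$$
for every compact $K\subset\Omega$. The bound in [Du2, Remark 4.7] is the cube root of this one; the loss there comes from the boundary layer.

## References

[BLS] E. Bedford, M. Lyubich, J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$. IV: The measure of maximal entropy and laminar currents*, Invent. Math. 112 (1993), 77–125.

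[CLN] S. S. Chern, H. Levine, L. Nirenberg, *Intrinsic norms on a complex manifold*, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119–139.

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[dT] H. de Thélin, *Sur la construction de mesures selles*, arXiv:math/0502369.

[DDG] J. Diller, R. Dujardin, V. Guedj, *Dynamics of meromorphic maps with small topological degree II: Energy and invariant measure*, arXiv:0805.3842.

[Du1] R. Dujardin, *Laminar currents in $\mathbb P^2$*, Math. Ann. 325 (2003), 745–765.

[Du2] R. Dujardin, *Sur l'intersection des courants laminaires*, Publ. Mat. 48 (2004), 107–125. Numbering follows arXiv:math/0303289.

[Du3] R. Dujardin, *Laminar currents and birational dynamics*, Duke Math. J. 131 (2006), 219–247.

[Du4] R. Dujardin, *Geometric methods in holomorphic dynamics*, arXiv:2109.04185.

[JX] Z. Ji, J. Xie, *Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation*, arXiv:2607.12561.
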